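# The Worst-Case Information Ratio of Bipartite Secret Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal N$ be a set of $n$ participants divided into two blocks. An access structure on $\mathcal N$ is called *bipartite* if whether a coalition is qualified depends only on the number of its members in each block. Every such structure has a secret-sharing scheme with information ratio $O(n)$, and some require ratio $\Omega(\sqrt n)$. Csirmaz, Matúš and Padró asked whether the Shannon complexity of a bipartite structure, i.e., the best lower bound obtainable from Shannon-type information inequalities, can be linear in $n$.

In this paper, we answer the question in the negative. We prove that the largest Shannon complexity of a bipartite structure lies between $\sqrt n/2$ and $\sqrt n/2+1$. We also construct, for every bipartite structure, a perfect linear scheme with information ratio $O(\sqrt{n\log n})$. Hence the worst-case information ratio of bipartite secret sharing is $n^{1/2+o(1)}$, both for linear and for arbitrary schemes.

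## I. Introduction

Let $\mathcal N=\{1,\dots,n\}$ be a set of participants. An *access structure* $\Gamma$ is a nonempty family of nonempty subsets of $\mathcal N$ that is closed under taking supersets. Its members are called *qualified*. A perfect *secret-sharing scheme* for $\Gamma$ [1], [2] consists of a random secret and one share for each participant, such that the shares of a qualified set determine the secret and the shares of any other set are independent of it. The *information ratio* of the scheme is the largest entropy of a share divided by the entropy of the secret. Its infimum over all schemes is denoted by $\sigma(\Gamma)$, and its infimum over linear schemes by $\lambda(\Gamma)$.

Every entropy function is a polymatroid. Minimizing over polymatroids instead of entropy functions gives the *Shannon complexity* $\kappa(\Gamma)$, so that
$$1\le\kappa(\Gamma)\le\sigma(\Gamma)\le\lambda(\Gamma).$$
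Csirmaz [3] proved that $\kappa(\Gamma)\le n$ always, and that it can be of order $n/\log n$. Williamson [4] recently gave access structures with a linear lower bound.

Bipartite structures are the first step beyond threshold structures. Padró and Sáez [5] characterized the ideal ones and began the study of their information ratio. Farràs, Metcalf-Burton, Padró and Vázquez [6] used symmetry to reduce the computation of $\kappa$ to a small linear program. Csirmaz, Matúš and Padró [7] solved this program for several families, one of which has $\kappa$ of order $\sqrt n$. On the other hand, handling each minimal qualified pair of cardinalities separately gives $\lambda=O(n)$. To our knowledge, no $o(n)$ bound valid for all bipartite structures was known, even for $\kappa$. It is posed as an open problem in [7, Section 1] whether there is a constant $c>0$ such that $\kappa(\Gamma)>cn$ for some bipartite $\Gamma$, for infinitely many $n$.

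Theorem 1 shows that there is no such constant. It determines the worst case of $\kappa$ to within an additive 1, and the worst cases of $\sigma$ and $\lambda$ to within a factor $O(\sqrt{\log n})$. The lower bound in the theorem is known from [7]. The two upper bounds are the contribution of this paper.

To bound $\kappa$, we symmetrize the polymatroid as in [6]–[8] and regard a dual solution as a map from a grid into a rectangle. The steps of the boundary of $\Gamma$ occupy disjoint parts of this rectangle, and the bound follows by comparing areas. To bound $\lambda$, we construct codes made of linked Shamir polynomials, with the links prescribed by a power diagram. Such a code separates each of many given coalitions from a slightly smaller one. The substitution $(X,Y)\mapsto(X^w,Y^h)$ carries this separation to larger scales, and a generic combination of all scales realizes $\Gamma$.

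Section II collects the background material, and Section III states the main theorem. The codes are developed in Section IV, and the main theorem is proved in Section V. Section VI discusses consequences and remaining questions. One technical lemma is proved in the Appendix. The main symbols are listed below.

| Symbol | Meaning | Section |
|---|---|---|
| $V_{\mathcal A}$ | vectors on which all shares of $\mathcal A$ vanish | II-A |
| $\chi$ | indicator function of $\Gamma$ | II-A |
| $u,v$; $D_1,D_2,D_{12}$ | first and second differences | II-B |
| $(x_t,y_t)$ | minimal qualified types | III |
| $(i_k,j_k)$ | maximal unqualified types | III |
| $M(i,j)$ | spaces of a grid code | IV |

## II. Preliminaries

### A. Secret sharing

Let $\chi$ be the indicator function of $\Gamma$, and let $0$ index the secret. A polymatroid $\mathbf h$ on $\{0\}\cup\mathcal N$ *realizes* $\Gamma$ if
$$\mathbf h(\mathcal A\cup\{0\})-\mathbf h(\mathcal A)=1-\chi(\mathcal A),\qquad \mathcal A\subset\mathcal N.$$
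Then $\kappa(\Gamma)$ is the minimum of $\max_{p\in\mathcal N}\mathbf h(\{p\})$ over all such $\mathbf h$.

**Definition 1 (Share system, linear scheme).** A *share system* is a finite-dimensional vector space $V$ over a field $\mathbb F$ together with linear maps $\pi_p$ on $V$, $p\in\mathcal N$. Its *size* is $\max_p\operatorname{rank}\pi_p$. For $\mathcal A\subset\mathcal N$, let
$$V_{\mathcal A}=\bigcap_{p\in\mathcal A}\ker\pi_p.$$
A *linear scheme* for $\Gamma$ is a share system with a linear map $s:V\to\mathbb F^L$, $L\ge1$, such that $s(V_{\mathcal A})=0$ for $\mathcal A\in\Gamma$ and $s(V_{\mathcal A})=\mathbb F^L$ for $\mathcal A\notin\Gamma$.

Over a finite field, applying $s$ and the $\pi_p$ to a uniform element of $V$ gives a perfect scheme. Its information ratio is the size divided by $L$.

### B. Symmetrical polymatroid

Let $\{\mathcal N_1,\mathcal N_2\}$ be a partition of $\mathcal N$ with block sizes $n_1,n_2\ge1$. The *type* of $\mathcal A$ is $(|\mathcal A\cap\mathcal N_1|,|\mathcal A\cap\mathcal N_2|)$. Types are ordered coordinatewise. A set function that depends only on the type is regarded as a function $f$ on the grid $\{0,\dots,n_1\}\times\{0,\dots,n_2\}$. Put
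$$u(i,j)=f(i+1,j)-f(i,j),\qquad v(i,j)=f(i,j+1)-f(i,j),$$
with $u(n_1,j)=v(i,n_2)=0$ by convention, and
$$\begin{aligned}
D_1f(i,j)&=u(i,j)-u(i+1,j), && i<n_1,\\
D_2f(i,j)&=v(i,j)-v(i,j+1), && j<n_2,\\
D_{12}f(i,j)&=u(i,j)-u(i,j+1)=v(i,j)-v(i+1,j), && i<n_1,\ j<n_2.
\end{aligned}$$
The polymatroid axioms then take the following form [6], [7]. The corresponding description for an arbitrary partition is given by Chen and Yeung [8].

**Proposition 1.** A function $f$ on the grid with $f(0,0)=0$ is a polymatroid if and only if $D_1f,D_2f,D_{12}f\ge0$, i.e., if and only if $u$ and $v$ are nonnegative and nonincreasing in both arguments.

The next lemma restates the linear program of [6].

**Lemma 1.** If $\Gamma$ is bipartite, then $\kappa(\Gamma)$ is the minimum of $\max\{f(1,0),f(0,1)\}$ over all $f$ on the grid such that both $f$ and $f-\chi$ are polymatroids.

*Proof.* Let $\mathbf h$ realize $\Gamma$. Its average over the permutations that preserve both blocks also realizes $\Gamma$, and its largest share is no larger. The restriction of this average to $\mathcal N$ is a polymatroid $f$, and its contraction by $0$ is $f-\chi$.

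Conversely, put $\mathbf h(\mathcal A)=f(\mathcal A)$ and $\mathbf h(\mathcal A\cup\{0\})=f(\mathcal A)-\chi(\mathcal A)+1$. The increment $1-\chi$ due to the element $0$ is nonnegative and nonincreasing. The remaining elemental inequalities for $\mathbf h$ are those for $f$ and $f-\chi$. ∎

### C. Power diagram

**Proposition 2** (Aurenhammer, Hoffmann and Aronov [9])**.** Let $z_1,\dots,z_K\in\mathbb R^2$ be distinct, let $\Omega$ be a rectangle, and let $\zeta_1,\dots,\zeta_K>0$ sum to the area of $\Omega$. Then there exist real numbers $c_1,\dots,c_K$ such that each convex polygon
$$C_k=\{\mathbf q\in\Omega:\ \mathbf q\cdot z_k+c_k\le\mathbf q\cdot z_l+c_l\text{ for all }l\}$$
has area $\zeta_k$.

### D. Generic choice

From now on, $\mathbb F$ is the algebraic closure of a finite field. A linear scheme over $\mathbb F$ is specified by finitely many matrix entries, and ranks are unchanged by field extension. It therefore yields a scheme with the same parameters over a finite subfield.

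**Lemma 2.** Consider finitely many matrices whose entries are polynomials over $\mathbb F$ in a common set of parameters. If each matrix has full rank for some value of the parameters, then all of them have full rank for one common value.

*Proof.* For each matrix, choose a maximal minor that is a nonzero polynomial. Since $\mathbb F$ is infinite, the product of these minors does not vanish everywhere. ∎

## III. Problem Formulation

A bipartite access structure is determined by its minimal qualified types
$$(x_1,y_1),\dots,(x_T,y_T),\qquad x_1<\dots<x_T,\quad y_1>\dots>y_T,$$
and equally by its maximal unqualified types
$$(i_1,j_1),\dots,(i_U,j_U),\qquad i_1<\dots<i_U,\quad j_1>\dots>j_U.$$
Note that $1\le T\le n$ and $U\ge1$. Let $\kappa(n)$, $\sigma(n)$ and $\lambda(n)$ be the maxima of $\kappa(\Gamma)$, $\sigma(\Gamma)$ and $\lambda(\Gamma)$ over all bipartite structures on $n$ participants.

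**Theorem 1.** There is an absolute constant $C$ such that for all $n\ge2$,
$$\frac{\sqrt n}{2}<\kappa(n)\le\frac{\sqrt n}{2}+1$$
and
$$\frac{\sqrt n}{2}<\sigma(n)\le\lambda(n)\le C\sqrt{n\log n}.$$

The theorem follows from Proposition 3, which gives the lower bounds, and Theorems 4 and 5, which give the upper bounds. Only Theorem 5 depends on the next section.

## IV. Grid Codes

**Definition 2 (Grid code).** A *grid code* consists of the following data:

- a finite simple bipartite graph, whose two kinds of vertices are called *rows* and *columns*;
- an integer $d_r$ for each row $r$, and an integer $e_c$ for each column $c$;
- distinct elements $\beta_r\in\mathbb F$ for the rows, distinct elements $\alpha_c\in\mathbb F$ for the columns, and an element $\alpha_*$ different from every $\alpha_c$;
- constants $\gamma_{rc},\gamma'_{rc}\in\mathbb F$ for each edge $rc$.

For $(i,j)\in\mathbb Z^2$, let $M(i,j)$ be the space of all tuples of polynomials $(F_r(X),G_c(Y))$ such that $\deg F_r<d_r-i$, $\deg G_c<e_c-j$ and
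$$\gamma_{rc}F_r(\alpha_c)=\gamma'_{rc}G_c(\beta_r)\quad\text{for every edge }rc.\tag{1}$$

Here $\deg0=-\infty$. The spaces $M(i,j)$ decrease as $i$ or $j$ increases.

**Definition 3 (Critical set).** A set $S$ of rows is *critical at* $(\xi,\eta)$ if the map
$$(F_r,G_c)\mapsto(F_r(\alpha_*))_{r\in S}$$
is zero on $M(\xi,\eta)$ and maps $M(\xi-1,\eta)$ onto $\mathbb F^S$.

### A. Codes with prescribed critical sets

**Theorem 2.** Let $z_k=(\xi_k,\eta_k)\in\mathbb Z^2$, $1\le k\le K$, satisfy
$$0\le\xi_1<\dots<\xi_K\le W,\qquad \eta_1>\dots>\eta_K,$$
where $W\ge1$. Let $A\ge2$ and $B\ge1$ be integers with $AB\ge8W\log_2(2K)$. Then for some integer $R\ge1$, there is a grid code with $RA$ rows and $RB$ columns which has, for every $k$, a set $S_k$ of at least $R$ rows that is critical at $z_k$.

The graph of the code will be read off from a function of two real variables. We call $\Phi:\mathbb R^2\to\mathbb R$ *supermodular* if
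$$\Phi(a,b)+\Phi(a',b')\ge\Phi(a',b)+\Phi(a,b')\quad\text{whenever }a\le a',\ b\le b'.$$

**Lemma 3.** Under the hypotheses of Theorem 2, there exist an integer $D\ge1$, a concave supermodular function $\Phi$ taking integer values on $\mathbb Z^2$, and integer points
$$\mathbf q_k^\pm=(a_k^\pm,b_k^\pm)\in[0,DA]\times[0,DB]$$
such that $a_k^+-a_k^-\ge D$, and $\Phi(\mathbf q)-\mathbf q\cdot z_k$ is constant near $\mathbf q_k^+$ and near $\mathbf q_k^-$.

*Proof.* Let $\rho_k=\max_{l\ne k}|\xi_l-\xi_k|/|l-k|$, with $\rho_1=1$ if $K=1$. If $2^e\le|l-k|<2^{e+1}$, the ratio inside the maximum is at most
$$2^{-e}\big(\xi_{k+2^{e+1}}-\xi_{k-2^{e+1}}\big),$$
where an index outside $[1,K]$ is replaced by the nearer endpoint. For fixed $e$, these quantities sum over $k$ to at most $4W$, because each increment of $\xi$ is counted at most $2^{e+2}$ times. Summing over $0\le e\le\log_2K$, we obtain
$$\sum_k\rho_k\le4W\log_2(2K),\tag{2}$$
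which also holds for $K=1$. So Proposition 2, with $\Omega=[0,A]\times[0,B]$, gives polygons $C_k$ of area at least $2\rho_k$.

We claim that the horizontal width $\ell$ of $C_k$ is at least 2. This is clear if $C_k$ meets both vertical sides of $\Omega$, so assume it does not. Since $|\eta_l-\eta_k|\ge|l-k|$, every side of $C_k$ either lies on a vertical side of $\Omega$ or has slope in $[0,\rho_k]$. Hence the length of a vertical section of $C_k$ is a $\rho_k$-Lipschitz function of its position, and it vanishes at one end. Therefore $2\rho_k\le\rho_k\ell^2/2$, which proves the claim.

Choose two rational points in the interior of each $C_k$ whose first coordinates differ by at least 1. At these points, $k$ is the unique minimizer of $\mathbf q\cdot z_l+c_l$ over $l$. This remains true when the $c_l$ are replaced by sufficiently close rational numbers. Let $D$ be a common denominator of these numbers and of the coordinates of the chosen points. Multiply the points by $D$ to obtain $\mathbf q_k^\pm$, and put
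$$\Phi=\min_k\varphi_k,\qquad \varphi_k(\mathbf q)=\mathbf q\cdot z_k+Dc_k.$$

Only supermodularity remains to be checked. Let $a\le a'$ and $b\le b'$, and let the minimum be attained by $k$ at $(a,b)$ and by $l$ at $(a',b')$. If $k\le l$, then
$$\varphi_k(a',b)+\varphi_l(a,b')=\Phi(a,b)+\Phi(a',b')+(a'-a)(\xi_k-\xi_l).$$
If $k>l$, then
$$\varphi_l(a',b)+\varphi_k(a,b')=\Phi(a,b)+\Phi(a',b')+(b'-b)(\eta_k-\eta_l).$$
In both cases, the last term is nonpositive and the left side is at least $\Phi(a',b)+\Phi(a,b')$. ∎

From $\Phi$, we define a bipartite multigraph with rows $a=1,\dots,DA$ and columns $b=1,\dots,DB$. Row $a$ and column $b$ are joined by
$$m_{ab}=\Phi(a,b)-\Phi(a-1,b)-\Phi(a,b-1)+\Phi(a-1,b-1)\ge0$$
edges. An *assignment* of a set of edges gives each of these edges to one of its two endpoints.

**Lemma 4.** Let $(a^*,b^*)$ be $\mathbf q_k^+$ or $\mathbf q_k^-$, let $\Psi(\mathbf q)=\Phi(\mathbf q)-\mathbf q\cdot z_k$, and put
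$$\Delta_a=\Psi(a,b^*)-\Psi(a-1,b^*),\qquad \Delta'_b=\Psi(a^*,b)-\Psi(a^*,b-1).$$

1. The edges with $a\le a^*$ and $b\le b^*$ have an assignment in which each row $a\le a^*$ receives at most $\Delta_a$ edges and each column $b\le b^*$ at most $\Delta'_b$.
2. The edges with $a>a^*$ and $b>b^*$ have an assignment in which each row $a>a^*$ receives at most $-\Delta_a$ edges and each column $b>b^*$ at most $-\Delta'_b$.

The proof is given in the Appendix.

*Proof of Theorem 2.* Put
$$d_a=\Phi(a,DB)-\Phi(a-1,DB),\qquad e_b=\Phi(DA,b)-\Phi(DA,b-1).$$
In the notation of Lemma 4, telescoping gives
$$d_a-\xi_k=\Delta_a+\sum_{b>b^*}m_{ab},\qquad e_b-\eta_k=\Delta'_b+\sum_{a>a^*}m_{ab}.\tag{3}$$

We first make the graph simple. Take an integer $E\ge1$ that is at least every $m_{ab}$. Replace each vertex by $E$ copies indexed by $\mathbb Z/E\mathbb Z$, each with the same $d_a$ or $e_b$. Replace the $t$-th edge between $a$ and $b$ by the matching that joins $(a,\iota)$ to $(b,\iota+t)$. An assignment in the multigraph lifts to one in which each copy receives as many edges as its original.

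Put $R=DE$, and let $S_k$ consist of the copies of the rows $a_k^-<a\le a_k^+$. Then $|S_k|\ge R$. Fix any elements $\alpha_c,\alpha_*,\beta_r$ as in Definition 2. It remains to choose $\gamma$ and $\gamma'$.

For this we use the specialization familiar from the representation of matroid unions [10]. Given an assignment, set $(\gamma_{rc},\gamma'_{rc})=(1,0)$ if $rc$ is given to $r$, and $(0,1)$ if it is given to $c$. Then (1) becomes $F_r(\alpha_c)=0$ or $G_c(\beta_r)=0$, respectively. Since the graph is simple, the conditions on any one polynomial are at distinct points.

*1) Vanishing on $M(\xi_k,\eta_k)$.* Call a vertex *upper* if it is a copy of a row $a>a_k^-$ or of a column $b>b_k^-$. Consider the equations (1) for the edges between upper vertices, with the coefficients of the upper polynomials as unknowns.

Take the assignment in part 2 of Lemma 4 at $\mathbf q_k^-$, and give every edge to its other endpoint instead. By (3), each upper row now receives at least $d_a-\xi_k$ edges, and each upper column at least $e_b-\eta_k$. Under the corresponding specialization, every upper polynomial has more roots than its degree, so it is zero. Thus the system has full column rank for some $\gamma,\gamma'$. Whenever it has full column rank, $F_r=0$ on $M(\xi_k,\eta_k)$ for all $r\in S_k$.

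*2) Surjectivity on $M(\xi_k-1,\eta_k)$.* Call a vertex *lower* if it is a copy of a row $a\le a_k^+$ or of a column $b\le b_k^+$. Set all other polynomials to zero. Consider the equations (1) for the edges with a lower endpoint, together with equations prescribing $F_r(\alpha_*)$ for $r\in S_k$.

Take the assignment in part 1 of Lemma 4 at $\mathbf q_k^+$, and give each edge with exactly one lower endpoint to that endpoint. By (3), each lower row receives at most $d_a-\xi_k$ edges, while its polynomial has $d_a-\xi_k+1$ coefficients. Each lower column receives at most $e_b-\eta_k$ edges, and its polynomial has that many coefficients. By interpolation, the specialized system has full row rank. Whenever the system has full row rank, the values $F_r(\alpha_*)$, $r\in S_k$, can be prescribed arbitrarily.

By Lemma 2, one choice of $\gamma,\gamma'$ satisfies all $2K$ rank conditions. ∎

### B. Dilation

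We now turn a grid code into a share system. In part 2 of the next theorem, the coalition may have more members in $\mathcal N_2$ than part 1 requires. This is what allows us to treat incomparable types later.

**Theorem 3.** Consider a grid code with $A_0$ rows and $B_0$ columns in which $S_k$ is critical at $(\xi_k,\eta_k)$ for each $k$. Let $w\ge1$, $h\ge2$ and $o$ be integers, with $h$ even. Then there exist a share system $V$ of size at most $\max\{hA_0,wB_0\}$ and linear maps $\theta_k$ on $V$ such that for every $\mathcal A$ of type $(i,j)$:

1. $\theta_k(V_{\mathcal A})=0$ if $i\ge w\xi_k$ and $j\ge o+h\eta_k$;
2. $\dim\theta_k(V_{\mathcal A})\ge wh|S_k|/2$ if $i\le w(\xi_k-1)$ and $j\le o+h\eta_k+h/2$.

*Proof.* Let $\widehat M(i,j)$ be the space of tuples
$$\widehat F_r\in\mathbb F[X,Y]/(Y^h-\beta_r),\qquad \widehat G_c\in\mathbb F[X,Y]/(X^w-\alpha_c)$$
such that $\deg_X\widehat F_r<wd_r-i$, $\deg_Y\widehat G_c<he_c-j$, and for every edge,
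$$\gamma_{rc}\widehat F_r\equiv\gamma'_{rc}\widehat G_c\pmod{X^w-\alpha_c,\ Y^h-\beta_r}.\tag{4}$$
There are unique expansions
$$\widehat F_r=\sum_{a,b}X^aY^bF_r^{ab}(X^w),\qquad \widehat G_c=\sum_{a,b}X^aY^bG_c^{ab}(Y^h),$$
where $0\le a<w$ and $0\le b<h$. Congruence (4) says that $(F_r^{ab},G_c^{ab})$ satisfies (1) for each $(a,b)$. The degree condition $a+w\deg F_r^{ab}<wd_r-i$ is equivalent to $\deg F_r^{ab}<d_r-\lfloor(i+a)/w\rfloor$, and similarly for the columns. Hence
$$\widehat M(i,j)\cong\bigoplus_{a,b}M\left(\left\lfloor\frac{i+a}w\right\rfloor,\left\lfloor\frac{j+b}h\right\rfloor\right).\tag{5}$$

Let $V=\widehat M(0,-o)$. Choose distinct labels $\epsilon_p\in\mathbb F$, $p\in\mathcal N$, such that no $\epsilon_p^w$ equals $\alpha_*$ or any $\alpha_c$, and no $\epsilon_p^h$ equals any $\beta_r$.

- The share of $p\in\mathcal N_1$ is $(\widehat F_r(\epsilon_p,Y))_r$, which consists of $hA_0$ field elements.
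- The share of $p\in\mathcal N_2$ is $(\widehat G_c(X,\epsilon_p))_c$, which consists of $wB_0$ field elements.
- The map $\theta_k$ sends a tuple to $(\widehat F_r\bmod(X^w-\alpha_*))_{r\in S_k}$.

For $\mathcal A$ of type $(i,j)$, put
$$\Pi_1=\prod_{p\in\mathcal A\cap\mathcal N_1}(X-\epsilon_p),\qquad \Pi_2=\prod_{p\in\mathcal A\cap\mathcal N_2}(Y-\epsilon_p).$$
The shares of $\mathcal A$ vanish exactly when $\Pi_1$ divides every $\widehat F_r$ and $\Pi_2$ divides every $\widehat G_c$. Modulo $Y^h-\beta_r$, multiplication by $\Pi_2$ is invertible and preserves the degree in $X$. The symmetric statement holds for $\Pi_1$. Moreover, $\Pi_1\Pi_2$ is a unit modulo the ideal in (4). It follows that
$$V_{\mathcal A}=\Pi_1\Pi_2\,\widehat M(i,j-o).$$

Since $\Pi_1\Pi_2$ is also a unit modulo $(X^w-\alpha_*,Y^h-\beta_r)$, it can be dropped when computing $\dim\theta_k(V_{\mathcal A})$. By (5), this dimension is the sum over $(a,b)$ of the ranks of the map in Definition 3, with $S=S_k$, on
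$$M\big(\lfloor(i+a)/w\rfloor,\ \lfloor(j-o+b)/h\rfloor\big).$$
In case 1, all these spaces are contained in $M(\xi_k,\eta_k)$. In case 2, the $wh/2$ spaces with $b<h/2$ contain $M(\xi_k-1,\eta_k)$. Both claims follow. ∎

## V. Proof of Theorem 1

### A. The lower bound

The following bound is a special case of the results on staircases of height 1 in [7, Section 4]. We include a short proof for completeness.

**Proposition 3.** $\kappa(n)\ge(\lfloor\sqrt n\rfloor+1)/2>\sqrt n/2$.

*Proof.* Let $m=\lfloor\sqrt n\rfloor$. We may assume $m\ge2$. Take $n_2=m-1$, so that $n_1>m(m-1)$, and declare $(i,j)$ qualified if $i+mj>m(m-1)$. Let $f$ be optimal in Lemma 1, with value $\kappa$.

For $0\le j\le m-1$, the type $(i,j)$ is unqualified exactly when $i\le t_j=m(m-1-j)$. Put $a_j=u(t_j,j)$. Let $j<m-1$ and $t_{j+1}<i<t_j$. Since $f$ is a polymatroid, $u(i,j)\ge a_j$. Since $f-\chi$ is a polymatroid, $u(i,j+1)\le a_{j+1}-1$ and $v(t_j,j)\ge1$. Summing $D_{12}f(i,j)$ over these $m-1$ values of $i$ gives
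$$\kappa-1\ge v(t_{j+1}+1,j)-v(t_j,j)\ge(m-1)(1+a_j-a_{j+1}).$$
Averaging over $j=0,\dots,m-2$ and using $a_0\ge1$ and $a_{m-1}\le\kappa$, we obtain $\kappa-1\ge m-\kappa$. ∎

### B. The upper bound on the Shannon complexity

We begin with a packing lemma. It is a discrete relative of the area estimates for monotone maps (cf. [11]).

Let $P$ and $Q$ be real functions on a rectangular grid. Suppose that $P(i,j)$ is nondecreasing in $j$, that $Q(i,j)$ is nondecreasing in $i$, and that
$$P(i,j)-P(i+1,j)+Q(i,j)-Q(i,j+1)\ge0\tag{6}$$
wherever the terms are defined. A *box* is a nonempty set of lattice points $\mathcal B=[i_-,i_+)\times[j_-,j_+)$ whose four corners are in the grid. Let $P_{\mathcal B}(i)$ be the average of $P(i,j)$ over $j_-\le j<j_+$, and let $Q_{\mathcal B}(j)$ be the average of $Q(i,j)$ over $i_-\le i<i_+$. Summing (6) over $\mathcal B$ gives
$$(j_+-j_-)\big(P_{\mathcal B}(i_-)-P_{\mathcal B}(i_+)\big)+(i_+-i_-)\big(Q_{\mathcal B}(j_-)-Q_{\mathcal B}(j_+)\big)\ge0.\tag{7}$$
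The *image* of $\mathcal B$ is the product of the open interval between $P_{\mathcal B}(i_-)$ and $P_{\mathcal B}(i_+)$ and the open interval between $Q_{\mathcal B}(j_-)$ and $Q_{\mathcal B}(j_+)$.

**Lemma 5.** Let $\mathcal B'=[i'_-,i'_+)\times[j'_-,j'_+)$ lie to the right of and below $\mathcal B$, i.e., $i_+\le i'_-$ and $j'_+\le j_-$. Then the images of $\mathcal B$ and $\mathcal B'$ are disjoint.

*Proof.* Assume the contrary. Then there exist $i\in\{i_\pm\}$, $i'\in\{i'_\pm\}$, $j\in\{j_\pm\}$ and $j'\in\{j'_\pm\}$ such that
$$P_{\mathcal B}(i)<P_{\mathcal B'}(i'),\qquad Q_{\mathcal B'}(j')<Q_{\mathcal B}(j).$$
The monotonicity of $P$ excludes $i=i'$, and that of $Q$ excludes $j=j'$. So $\mathcal C=[i,i')\times[j',j)$ is a box.

The interval $[j',j)$ either lies below $[j_-,j_+)$ or has it as a final segment. In both cases, $P_{\mathcal C}(i)\le P_{\mathcal B}(i)$. The same comparison on the other three sides of $\mathcal C$ gives
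$$P_{\mathcal C}(i')\ge P_{\mathcal B'}(i'),\qquad Q_{\mathcal C}(j')\le Q_{\mathcal B'}(j'),\qquad Q_{\mathcal C}(j)\ge Q_{\mathcal B}(j).$$
Hence both terms of (7) for $\mathcal C$ are negative, which is a contradiction. ∎

**Theorem 4.** If a bipartite structure $\Gamma$ has $U$ maximal unqualified types, then
$$\kappa(\Gamma)\le1+\tfrac12\sqrt{n+2-2U}\le1+\tfrac12\sqrt n.$$

*Proof.* Enlarge the grid by the lines $i=n_1+1$ and $j=n_2+1$, and put $\chi=1$ on them. The maximal unqualified types are unchanged. All differences below refer to the enlarged grid. With $i_0=j_{U+1}=-1$, define
$$E_1=\bigcup_k\{(i_k,j):j_{k+1}<j\le j_k\},\qquad E_2=\bigcup_k\{(i,j_k):i_{k-1}<i\le i_k\},$$
and $E_{12}=\{(i_k,j_k):1\le k\le U\}$. These are the unqualified points whose right neighbor, whose upper neighbor, and both of whose neighbors are qualified, respectively. Therefore $D_*\chi\le\mathbf 1_{E_*}$ for each $*\in\{1,2,12\}$.

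Consider the linear program that minimizes $\max\{f(1,0),f(0,1)\}$ subject to $f(0,0)=0$ and $D_*f\ge\mathbf 1_{E_*}$ for all three indices. It is feasible, as $f(i,j)=(i+j)(2n+4-i-j)$ shows. For any feasible $f$, both $f$ and $f-\chi$ are polymatroids, and so are their restrictions to the original grid. By Lemma 1, the optimal value $\kappa'$ is at least $\kappa(\Gamma)$.

*1) The dual solution.* By linear programming duality, there exist $\omega_1,\omega_2\ge0$ with $\omega_1+\omega_2=1$ and nonnegative arrays $\mu_1,\mu_2,\mu_{12}$ such that
$$\kappa'=\sum_{E_1}\mu_1+\sum_{E_2}\mu_2+\sum_{E_{12}}\mu_{12}\tag{8}$$
and
$$\omega_1u(0,0)+\omega_2v(0,0)=\sum\mu_1D_1f+\sum\mu_2D_2f+\sum\mu_{12}D_{12}f.\tag{9}$$
Identity (9) holds for every $f$, since neither side changes when a constant is added to $f$.

Taking $f(i',j')=\mathbf 1[i'>i]$ in (9) for $i=0,\dots,n_1$ in turn shows that $\sum_j\mu_1(i,j)=\omega_1$ for every such $i$. Similarly, $\sum_i\mu_2(i,j)=\omega_2$ for $j=0,\dots,n_2$. Define $P(0,j)=\omega_1$, $Q(i,0)=\omega_2$, and otherwise
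$$P(i,j)=\sum_{j'\le j}\mu_1(i-1,j'),\qquad Q(i,j)=\sum_{i'\le i}\mu_2(i',j-1).$$
Then $P$ is nondecreasing in $j$ with values in $[0,\omega_1]$, and $Q$ is nondecreasing in $i$ with values in $[0,\omega_2]$. Taking $f(i',j')=-\mathbf 1[i'\le i,\ j'\le j]$ in (9) gives, for $i\le n_1$ and $j\le n_2$,
$$\mu_{12}(i,j)=P(i,j)-P(i+1,j)+Q(i,j)-Q(i,j+1).\tag{10}$$
So (6) holds.

*2) The dual value.* With empty sums equal to zero,
$$\sum_{E_1}\mu_1=\sum_k\big[P(i_k+1,j_k)-P(i_k+1,j_{k+1})\big],$$
$$\sum_{E_2}\mu_2=\sum_k\big[Q(i_k,j_k+1)-Q(i_{k-1},j_k+1)\big].$$
Substitute these and (10) into (8), and shift the index in the remaining negative terms. Since $P(0,j_1)+Q(i_U,0)=1$, we obtain
$$\kappa'=1+\sum_k\big[P(i_k,j_k)-P(i_{k-1}+1,j_k)\big]+\sum_k\big[Q(i_k,j_k)-Q(i_k,j_{k+1}+1)\big].\tag{11}$$

*3) The area estimate.* To the $k$-th brackets of the two sums in (11), attach respectively the sets
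$$\mathcal H_k=[i_{k-1}+1,i_k)\times[j_k,j_k+1),\qquad \mathcal V_k=[i_k,i_k+1)\times[j_{k+1}+1,j_k).$$
If a bracket has a positive value $\delta$, its set $\mathcal B$ is nonempty, and one side of the image of $\mathcal B$ has length $\delta$. By (7), the other side has length at least $\delta/|\mathcal B|$.

In the sequence $\mathcal H_1,\mathcal V_1,\mathcal H_2,\mathcal V_2,\dots$, every nonempty set lies to the right of and below all earlier ones. By Lemma 5, their images are disjoint subsets of $[0,\omega_1]\times[0,\omega_2]$. Summing over the positive brackets,
$$\sum\frac{\delta^2}{|\mathcal B|}\le\omega_1\omega_2\le\frac14.$$
Also,
$$\sum|\mathcal B|\le(i_U+1-U)+(j_1+1-U)\le n+2-2U.$$
By the Cauchy–Schwarz inequality, $\sum\delta\le\frac12\sqrt{n+2-2U}$. Together with (11), this proves the theorem. ∎

**Remark.** For the structure in Proposition 3, we have $U=m$, $i_U=m(m-1)$ and $j_1=m-1$. Hence $\sum|\mathcal B|\le(m-1)^2$, and the proof gives $\kappa\le(m+1)/2$. So the estimate is exact for this structure.

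### C. The upper bound for linear schemes

Put $\Lambda=8n\log_2(2n)$. We first attach several keys to each minimal qualified type. A coalition that dominates the type knows all of these keys, while an unqualified coalition is sufficiently uncertain about at least one of them.

**Lemma 6.** There exist an integer $L\ge1$, finitely many share systems $V^\nu$ whose sizes sum to $O(L\sqrt\Lambda)$ with an absolute implied constant, and linear maps $\theta_t^\nu$ on $V^\nu$, $1\le t\le T$, with the following properties.

1. If the type of $\mathcal A$ is at least $(x_t,y_t)$, then $\theta_t^\nu(V^\nu_{\mathcal A})=0$ for all $\nu$.
2. If $\mathcal A\notin\Gamma$, then $\{1,\dots,T\}$ is a disjoint union of possibly empty sets $I_\nu$ such that the maps $\theta_t^\nu$, $t\in I_\nu$, are equal to each other and satisfy $\dim\theta_t^\nu(V^\nu_{\mathcal A})\ge L|I_\nu|$.

*Proof.* *1) Segments and classes.* Put $y_t=n$ for $t\le0$, so that $y_0>y_1$. For each power of two $w=1,2,4,\dots$ with $w\le T$, divide $\{1,\dots,T\}$ into *segments*. The $k$-th segment runs from $t_k=(k-1)w+1$ to $t'_k=\min\{kw,T\}$.

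For this segment, let $g$ be the power of two such that
$$g\le y_{(k-7)w}-y_{t'_k}<2g.\tag{12}$$
Since $t'_k-\max\{0,(k-7)w\}\ge w$, we have $w\le g\le n$. Define integers $\xi_k$, $\eta_k$ and $o\in\{0,g,\dots,5g\}$ by
$$\xi_k=\lfloor x_{t_k}/w\rfloor,\qquad o+6g\eta_k=g\lfloor y_{t'_k}/g\rfloor.\tag{13}$$
The *class* of the segment is $\nu=(w,g,o,k\bmod7)$.

Let $k<l$ index two segments of the same class, so that $l\ge k+7$. Then $x_{t_l}\ge x_{t_k}+7w$, and hence $\xi_k<\xi_l$. By (12),
$$y_{t'_k}=y_{kw}\ge y_{(l-7)w}\ge y_{t'_l}+g,$$
and hence $\eta_k>\eta_l$.

*2) The share systems.* A class contains at most $n$ segments. For each class $\nu$, we may therefore apply Theorem 2 to its points $(\xi_k,\eta_k)$ with
$$W=n/w,\qquad A=\big\lceil\sqrt{\Lambda/g}\,\big\rceil,\qquad B=\big\lceil\sqrt{\Lambda g}/w\big\rceil.$$
Both numbers inside the ceilings are at least 4, so rounding increases them by a factor less than 2.

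Next apply Theorem 3 with $w$, $h=6g$ and $o$, and put $L_\nu=3gR$. The resulting share system has size at most
$$\max\{6gRA,\ wRB\}\le4L_\nu\sqrt{\Lambda/g},$$
and the dimension in part 2 of Theorem 3 is at least $wL_\nu$.

Carry out the same construction with the roles of $\mathcal N_1$ and $\mathcal N_2$ exchanged, and call the resulting classes *mirrored*. Let $L$ be a common multiple of all the $L_\nu$, and let $V^\nu$ be the direct sum of $L/L_\nu$ copies of the system of class $\nu$.

For $g=2^e$, there are at most $e+1$ choices of $w$. Each gives at most 42 classes and 42 mirrored classes. So the sizes sum to at most
$$336\,L\sqrt\Lambda\sum_{e\ge0}(e+1)2^{-e/2}=O(L\sqrt\Lambda).$$

If $t$ belongs to a segment of class $\nu$, let $\theta_t^\nu$ be the map that Theorem 3 attaches to this segment, applied to every copy. Otherwise, let $\theta_t^\nu=0$. For $t$ in the $k$-th segment, (13) gives $x_t\ge w\xi_k$ and $y_t\ge o+h\eta_k$. This proves property 1.

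*3) Unqualified coalitions.* Let $\mathcal A\notin\Gamma$ have type $(i,j)$, and let $\tau$ be the number of indices $t$ with $x_t\le i$. Then $j<y_\tau$. For each $t>\tau$, there is a unique power of two $w$ such that
$$3w-2\le t-\tau<6w-2,\tag{14}$$
and $w\le T$. Let $t$ lie in the $k$-th segment for this $w$. We put $t$ into $I_\nu$, where $\nu$ is the class of that segment.

By (14), $t_k\ge t-w+1\ge\tau+2w-1$. Since $x_{\tau+1}>i$, it follows that $x_{t_k}\ge i+2w-1$, and so
$$i\le w(\xi_k-1).$$
Again by (14), $\tau>(k-7)w$. Then (12) and (13) give
$$j<y_{(k-7)w}<y_{t'_k}+2g<o+h\eta_k+h/2.$$
Hence $\dim\theta_t^\nu(V^\nu_{\mathcal A})\ge wL$ by Theorem 3.

For fixed $w$, the indices satisfying (14) lie in at most four consecutive segments, and these segments have different classes. Thus $I_\nu$ is contained in a single segment. In particular, its maps coincide and $|I_\nu|\le w$.

Every remaining index $t\le\tau$ satisfies $y_t>j$. These indices are distributed among the mirrored classes in the same way. This proves property 2. ∎

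**Theorem 5.** Every bipartite structure $\Gamma$ on $n$ participants satisfies $\lambda(\Gamma)\le C\sqrt{n\log n}$, where $C$ is an absolute constant.

*Proof.* Take the systems of Lemma 6. For each $t$ and $\nu$, let $\psi_t^\nu$ be a linear map from the codomain of $\theta_t^\nu$ to $\mathbb F^L$, whose entries we regard as parameters. For $\mathbf v=(\mathbf v^\nu)\in\bigoplus_\nu V^\nu$, put
$$\psi_t(\mathbf v)=\sum_\nu\psi_t^\nu\theta_t^\nu(\mathbf v^\nu).$$
We claim that the parameters can be chosen so that
$$(\psi_1,\dots,\psi_T):\ \bigoplus_\nu V^\nu_{\mathcal A}\to(\mathbb F^L)^T\quad\text{is onto for every }\mathcal A\notin\Gamma.\tag{15}$$

By Lemma 2, it suffices to treat one $\mathcal A$. Take the sets $I_\nu$ of Lemma 6, and set $\psi_t^\nu=0$ for $t\notin I_\nu$. For $t\in I_\nu$, the common image $\theta_t^\nu(V_{\mathcal A}^\nu)$ has dimension at least $L|I_\nu|$. So the maps $\psi_t^\nu$, $t\in I_\nu$, can be chosen to send it jointly onto $(\mathbb F^L)^{I_\nu}$. The map in (15) is then a direct sum of surjections, which proves the claim.

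Fix such parameters, and let
$$V=\Big\{(s,\mathbf v)\in\mathbb F^L\oplus\bigoplus_\nu V^\nu:\ \psi_1(\mathbf v)=\dots=\psi_T(\mathbf v)=s\Big\}.$$
The secret is $s$, and each participant receives its shares of all the $\mathbf v^\nu$.

If $\mathcal A\in\Gamma$, its type is at least some $(x_t,y_t)$. By property 1 of Lemma 6, $s=\psi_t(\mathbf v)=0$ on $V_{\mathcal A}$. If $\mathcal A\notin\Gamma$, then (15) provides, for every $s\in\mathbb F^L$, a vector $\mathbf v$ such that $(s,\mathbf v)\in V_{\mathcal A}$. Hence $V$ is a linear scheme for $\Gamma$, and its information ratio is $O(\sqrt\Lambda)$. ∎

Proposition 3 and Theorems 4 and 5 together prove Theorem 1.

## VI. Discussion

### A. Consequences

Theorem 1 limits what stronger information inequalities can achieve for bipartite structures. Neither non-Shannon-type inequalities nor linear rank inequalities can raise the worst-case lower bound by more than a factor $O(\sqrt{\log n})$.

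The theorem also shows that irregular structures are not much harder than regular ones. The structure in Proposition 3 is a weighted threshold structure with the two weights $1$ and $\lfloor\sqrt n\rfloor$. No bipartite structure on $n$ participants exceeds its Shannon complexity by as much as 1.

Theorem 5 extends to a fixed number $m\ge2$ of blocks. For each value of the last $m-2$ coordinates of the type, split the secret into additive pieces. Share one piece according to the corresponding bipartite section of $\Gamma$, and the others by threshold schemes on the last $m-2$ blocks. This gives $\lambda=O(n^{m-3/2}\sqrt{\log n})$, compared with $O(n^{m-1})$ when the minimal types are handled separately.

### B. Further research

We have not determined whether $\sigma(n)$ and $\lambda(n)$ are $O(\sqrt n)$. The factor $\sqrt{\log n}$ enters only through (2), which is an estimate for a Hardy–Littlewood maximal function. The proof of Theorem 4 has no such loss, but we do not know whether the polymatroids it provides are almost entropic.

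Our schemes use long secrets and large fields, and we have made no attempt to optimize the constant $C$. The share size for a one-bit secret is a separate question. Finally, Theorem 1 compares worst cases. It would be interesting to know how large $\lambda(\Gamma)/\kappa(\Gamma)$ can be for an individual bipartite structure.

## Appendix: Proof of Lemma 4

We prove part 1. Part 2 follows by applying the same argument to $\Psi(-\mathbf q)$, which is again concave and supermodular.

The concave function $\Psi$ is constant near $\mathbf q^*=(a^*,b^*)$, so $\mathbf q^*$ is a global maximizer. Hence $\Delta_a$ and $\Delta'_b$ are nonnegative integers for $a\le a^*$ and $b\le b^*$. By Hall's theorem, it suffices to show that
$$\sum_{a\in\mathcal S}\sum_{b\in\mathcal T}m_{ab}\le\sum_{a\in\mathcal S}\Delta_a+\sum_{b\in\mathcal T}\Delta'_b\tag{16}$$
for all $\mathcal S\subset\{1,\dots,a^*\}$ and $\mathcal T\subset\{1,\dots,b^*\}$.

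The functions $\Phi$ and $\Psi$ have the same mixed differences, so (16) is a linear inequality in finitely many values of $\Psi$. Convolution with a smooth probability density of small support preserves concavity, supermodularity and constancy near $\mathbf q^*$. These convolutions converge pointwise to $\Psi$ as the support shrinks to the origin. It is therefore enough to prove (16) for smooth $\Psi$, in which case $\partial_1\partial_2\Psi\ge0$.

Let $\mathcal S'$ be the union of the intervals $(a-1,a)$, $a\in\mathcal S$, and define $\mathcal T'$ similarly. The left side of (16) is the integral of $\partial_1\partial_2\Psi$ over $\mathcal S'\times\mathcal T'$. For $\mathbf q$ in this set, both coordinates of $\mathbf q^*-\mathbf q$ are positive, and concavity gives
$$\nabla\Psi(\mathbf q)\cdot(\mathbf q^*-\mathbf q)\ge\Psi(\mathbf q^*)-\Psi(\mathbf q)\ge0.$$
Thus $\partial_1\Psi(\mathbf q)\ge0$ or $\partial_2\Psi(\mathbf q)\ge0$.

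For fixed $a\in\mathcal S'$, the function $b\mapsto\partial_1\Psi(a,b)$ is nondecreasing, and it is nonnegative at $b^*$. Therefore
$$\int_{\{b\le b^*:\ \partial_1\Psi(a,b)\ge0\}}\partial_1\partial_2\Psi(a,b)\,db\le\partial_1\Psi(a,b^*).$$
Integrating over $a\in\mathcal S'$ shows that the part of $\mathcal S'\times\mathcal T'$ where $\partial_1\Psi\ge0$ contributes at most $\sum_{a\in\mathcal S}\Delta_a$. By symmetry, the part where $\partial_2\Psi\ge0$ contributes at most $\sum_{b\in\mathcal T}\Delta'_b$. These two parts cover $\mathcal S'\times\mathcal T'$, and (16) follows. ∎
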